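# The Covering Radius of MAC Polarization Bases Is Exponentially Small Unless the Channel Is Rigid

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the rate tuples that polar codes reach on a binary-input $m$-user multiple access channel when only the decoding order is changed. For polarization bases of length $L$, these tuples are known to cover the dominant face of the uniform rate region with radius $O(1/L)$. We determine the order of the covering radius for every channel with a finite output alphabet. It is zero if the face is a point. It is $\Theta(1/L)$ if the channel satisfies an explicit single-letter degeneracy condition, which we call rigidity. For every other channel it is $2^{-\Theta(L)}$. On a non-rigid channel, a base of length $O(\log(1/\varepsilon))$ therefore suffices for rate accuracy $\varepsilon$, and the decoding overhead of the base is polynomial in $1/\varepsilon$.

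**Index Terms:** polar code, multiple access channel, covering radius, decoding order.

## I. Introduction

Polar codes [1] achieve the symmetric capacity of binary-input memoryless channels with $O(N\log N)$ operations at block length $N$. They were extended to the multiple access channel (MAC) in [2], [3], where at least one point of the dominant face of the uniform rate region is reached.

Arıkan [4] showed, for two correlated sources, that the other points can be approached by interleaving the bits of the users in the decoder. This idea was developed for the MAC in [5]–[7]. Mahdavifar, El-Khamy, Lee and Kang [7] allow an arbitrary order on a short transformation of length $L$, called the polarization base, and then polarize on top of it. They prove that the resulting rate tuples cover the dominant face with radius
$$r_L(W)\le (m-1)\sqrt m/L. \tag{1}$$
Their decoder spends $O(2^{mL})$ operations per bit on the base, so the dependence of $r_L$ on $L$ matters.

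The order $1/L$ is optimal for the noiseless modulo-two adder, whose rates are multiples of $1/L$. To our knowledge, no better order has been proved for any class of channels whose face is larger than a point. We show that the order $1/L$ is exceptional. Call $W$ *rigid* if there are distinct users $a,b$ and a set $\mathcal J$ of other users such that, under independent uniform inputs,
$$I(X[a];Y,X[\mathcal J])=0,\qquad I(X[b];Y,X[\mathcal J])<I(X[b];Y,X[\mathcal J],X[a])=1. \tag{2}$$
Our main result, Theorem 10, is that
$$r_L(W)=\begin{cases}0&\text{if the dominant face is a point,}\\ \Theta(1/L)&\text{if $W$ is rigid,}\\ 2^{-\Theta(L)}&\text{otherwise,}\end{cases}$$
with constants depending on $W$. A channel with positive transition probabilities is never rigid, and neither is the integer adder channel.

Section II fixes notation. Section III sets up a two-user problem, which Sections IV and V solve. Section VI proves the main theorem. Section VII discusses related work, and Section VIII concludes. Four lemmas are proved in the Appendix.

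## II. Preliminaries

### A. Notation Convention

Output alphabets are finite, information is measured in bits, and bits are added modulo two. Lengths of bases are powers of two. The letters $c,C,\gamma,\lambda$ denote positive constants that depend only on the channel and may change between statements, with $c,\lambda<1$. Unit vectors are written $e_j$.

The cube $\{0,1\}^l$ is ordered coordinatewise. We write $\uparrow\!F$ and $\downarrow\!F$ for the up-set and the down-set generated by $F$.

### B. Polar Transformation and Binary Channels

Let $L=2^l$ and $X_1^L=U_1^LG^{\otimes l}$, where $G=\left[\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right]$. Identifying the index $i$ with the binary expansion of $i-1$, we have
$$X_x=\sum_{y\ge x}U_y,\qquad U_x=\sum_{y\ge x}X_y. \tag{3}$$
Hence, for an up-set $\Omega$, the vectors $U_\Omega$ and $X_\Omega$ determine each other. The channel outputs outside $\Omega$ are independent of $(U_\Omega,Y_\Omega)$. In particular, decoding $U_L,U_{L-1},\dots$ reveals $X_L,X_{L-1},\dots$ one at a time.

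Let $P$ be a channel with uniform binary input $X$ and output $O$. We write $I(P)$ for its mutual information and $\zeta(P)$ for its Bhattacharyya parameter. Its *bias* is $b=\mathbb E[(-1)^X\mid O]$, and $\mu_k(P)=\mathbb E\,b^{2k}$. The channel $P\circledast P'$ observes one bit through both channels independently, and $P^d$ is the $d$-fold product of this kind. The channel $P\boxplus P'$ observes two uniform bits whose sum is the input. We write $P(A)$ for a fresh observation of a bit $A$, and $P\preceq P'$ if $P$ is a degraded version of $P'$.

The following facts are standard [1], [9], [10].

**(F1)** Let $h_2$ be the binary entropy and $c_k=1/(2k(2k-1)\ln2)$. Then $1-h_2(\frac{1+b}2)=\sum_{k\ge1}c_kb^{2k}$ and $\sum_k c_k=1$. Thus $I(P)=\sum_kc_k\mu_k(P)$. Also, $\mu_k(P\boxplus P')=\mu_k(P)\mu_k(P')$.

**(F2)** If $P\preceq P'$, then $\mu_k(P)\le\mu_k(P')$. Moreover, $\mu_1(P')-\mu_1(P)$ is the mean square difference of the two biases, and it is positive if $I(P)<I(P')$.

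**(F3)** If $I(P)<1$, then $P$ is a degraded version of an erasure channel with erasure probability $\epsilon(P)>0$.

**(F4)** $1-I(P^d)\le\zeta(P)^d$, and $\zeta(P)<1$ if $I(P)>0$.

### C. Uniform Rate Region

Each user of the MAC $W$ applies (3) to independent uniform bits. A decoding order $\pi$ lists the $mL$ bits $U_i[j]$ as $S_1,\dots,S_{mL}$, and gives user $j$ the rate
$$R_j^{(\pi)}=\frac1L\sum_{i:\ S_i\text{ belongs to }j}I(S_i;Y_1^L,S_1^{i-1}).$$
For $L=1$, an order $\sigma$ of the users gives a corner point $\mathbf v_\sigma$. The dominant face $\mathcal D(W)$ is the convex hull of these points. It is the base polytope of a polymatroid, so each of its edges joins $\mathbf v_\sigma$ to $\mathbf v_{\sigma'}$ for some $\sigma,\sigma'$ that differ by an exchange of two consecutive users [11]. The covering radius is
$$r_L(W)=\max_{\mathbf Q\in\mathcal D(W)}\min_\pi\|\mathbf Q-\mathbf R^{(\pi)}\|_2 .$$

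Besides (1), we use one result of [7, Secs. IV-B and VI]. For fixed $L$, $\pi$ and $\beta<1/2$, the polar codes of length $N$ built on the base $\pi$ have rates tending to $\mathbf R^{(\pi)}$, error probability at most $2^{-N^\beta}$, and decoding complexity $O(mN(\log N+2^{mL}))$.

## III. Rate Transfers: Framework and Examples

### A. Concatenation of Bases

Let $\mathcal S_L$ be the set of all vectors $L\mathbf R^{(\pi)}$.

**Lemma 1.** If $L_1+\dots+L_k=L$, then $\mathcal S_{L_1}+\dots+\mathcal S_{L_k}\subseteq\mathcal S_L$.

*Proof.* By (3), the second halves of the users' sequences form a base of length $L/2$. Once they are decoded, the first halves form an independent base of length $L/2$, up to known offsets. Thus $\mathcal S_{L/2}+\mathcal S_{L/2}\subseteq\mathcal S_L$. If $k\ge2$, the smallest $L_i$ occurs at least twice. Merge two such summands and use induction. ∎

### B. Two-User Minors

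For a two-user MAC, put
$$\alpha_j=I(X[j];Y),\qquad \Delta=I(X[1];X[2]\mid Y),\qquad \beta_j=\alpha_j+\Delta .$$
Its dominant face joins $(\alpha_1,\beta_2)$ to $(\beta_1,\alpha_2)$. The *transfer* of an order is $t=L(R_1^{(\pi)}-\alpha_1)=L(\beta_2-R_2^{(\pi)})$. Write $S_1^{i-1}[j]$ for the bits of user $j$ that precede $S_i$. The chain rule gives
$$t=\sum_{S_i\text{ of user }1}I\big(S_i;S_1^{i-1}[2]\mid Y_1^L,S_1^{i-1}[1]\big), \tag{4}$$
$$t=\sum_{S_i\text{ of user }2}I\big(S_i;X_1^L[1]\mid Y_1^L,S_1^{i-1}\big). \tag{5}$$
Let $\mathcal T_L\subset[0,\infty)$ be the set of all transfers. Since $0\in\mathcal T_1$, Lemma 1 yields
$$\mathcal T_{L_1}+\dots+\mathcal T_{L_k}\subseteq\mathcal T_L\qquad\text{if }L_1+\dots+L_k\le L. \tag{6}$$

For an $m$-user MAC, the *minor* $(\mathcal J,a,b)$ is the two-user MAC with first input $X[a]$, second input $X[b]$ and output $(Y,X[\mathcal J])$. The other inputs are uniform. Condition (2) says that this minor has $\alpha_1=0$, $\beta_2=1$ and $\Delta>0$.

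For example, $Y=(B,X[2]+BX[1])$ is rigid if $B$ is an independent bit with $\Pr(B=1)>0$. If all transition probabilities are positive, every minor has $\beta_2<1$. For the integer adder, every minor has $\alpha_1>0$.

**Lemma 2.** Let $\Delta>0$. Then $\mathcal T_L\cap(0,c^L)=\emptyset$ for all $L$. If $\alpha_1=0$ and $\beta_2=1$, then $\mathcal T_L\cap(0,c)=\emptyset$ for all $L$.

The proof is in the Appendix.

### C. Thick Sets of Transfers

A nonempty set $\mathcal E\subset[0,\infty)$ is *$c$-thick* on an interval if, for every $x\in\mathcal E$ and every $r$ in the interval, some $y\in\mathcal E$ satisfies $cr\le|x-y|\le r$. A sum of $c$-thick sets is $c$-thick on the union of their intervals. The upper endpoint of a nonempty interval can be multiplied by $C\ge1$ at the cost of replacing $c$ by $c/C$.

Call a two-user MAC *tunable* if there are $c,\gamma$ with the following property. For all large $L$ and all $\rho\in[2^{-\gamma L},1]$, some subset of $\mathcal T_L$ meets $[0,\rho]$ and is $c$-thick on $[2^{-\gamma L},\rho]$.

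The next lemma is a finite version of the known fact that a sum of sufficiently many thick Cantor sets contains an interval [12]–[14].

**Lemma 3.** Let the MAC be tunable and let $A>0$. There is $\gamma'>0$ such that, for all large $L$, every $t\in[0,A]$ is within $2^{-\gamma'L}$ of $\mathcal T_L$.

*Proof.* Put $\varepsilon=2^{-\gamma L}$. By (6), it suffices to approximate $t$ within $O(\varepsilon)$ by a sum of boundedly many elements of $\mathcal T_L$. Let $\theta=c/2$, $k_0=\lceil\max(A,2/\theta^2)\rceil$ and $\rho=t/(2k_0)$. If $\rho<\varepsilon$, use the transfer $0$. Otherwise let $\mathcal E$ be the thick set for $\rho$, and put $r_i=\theta^i\rho$. An *$i$-pair* consists of two points of $\mathcal E$ whose distance lies in $[cr_i,r_i]$.

Some $0$-pair has its midpoint $x$ in $[c\rho/2,3\rho/2]$. Take $k=\lceil t/x\rceil$ copies of it, so that $k_0\le k\le4k_0/c+1$. For $i=0$, we then have $k$ $i$-pairs whose midpoints sum to within $r_i/\theta$ of $t$.

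Suppose this holds for $i$, and $r_{i+1}\ge\varepsilon$. Extend each of the $2k$ points to an $(i+1)$-pair. We replace each old pair by one of its two new pairs. Choosing the left one everywhere lowers the sum of the midpoints by at least $k(cr_i-r_{i+1})/2\ge r_i/\theta$. Choosing the right one everywhere raises it by at least the same amount. Changing one choice moves the sum by at most $2r_i$. Hence some choice brings it within $r_i=r_{i+1}/\theta$ of $t$.

Stop when $r_{i+1}<\varepsilon$, and take one point from each pair. ∎

## IV. Decoding Orders With One Displaced Bit

For most channels it is enough to decode both users backward and to move a single bit out of place.

**Lemma 4.** Let $\Delta>0$, and suppose that $0<\alpha_j<\beta_j<1$ for $j=1$ or $j=2$. Then the MAC is tunable.

*Proof.* For each $w\in\{0,1\}^L$ we construct an order with transfer $t(w)=\sum_sw_sg_s$, where $g_s$ depends only on $w_1^{s-1}$ and
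$$g_1=\Delta,\qquad g_{s+1}\ge cg_s,\qquad g_s\le\lambda^{s-1}. \tag{7}$$
Put $k_s=w_1+\dots+w_s$, as an integer sum.

*Case $j=1$.* We postpone $U_L[1]$. In round $s=1,\dots,L$, decode $U_{L-s+1}[1]$ if $s>1$. Then, if $w_s=1$, decode the last undecoded bit of user 2. After round $L$, decode $U_L[1]$ and then the rest of user 2.

Let $Z$ be an auxiliary uniform bit. Revealing $X_L[1]+Z$ changes no term of (5). In round $s$, the knowledge about user 1 then consists of $X_i[1]+Z$ for the last $s$ positions. Let $P$ be the channel $Z\to(Y,X[1]+Z)$, and let $P'$ also output $X[2]$. Then $I(P)=\alpha_1$ and $I(P')=\beta_1$. By (5), the transfer is $t(w)$ with
$$g_s=I(B_s\circledast P')-I(B_s\circledast P),\qquad B_s=P^{\,s-1-k_{s-1}}\circledast P'^{\,k_{s-1}} .$$
By (F4), $g_s\le\zeta(P)^{s-1}$. The number $g_s$ is the conditional information about $Z$ in the extra output of $P'$. It cannot increase when $B_s$ is upgraded, because the two channels are independent given $Z$. The channel $B_{s+1}$ has one more factor than $B_s$. Upgrading this factor to the erasure channel of (F3) gives $g_{s+1}\ge\epsilon(P')g_s$.

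*Case $j=2$.* We advance $U_1[2]$, the sum of all inputs of user 2. First decode $U_i[1]$ for $i>k_L$, and then $U_1[2]$. In round $s=L,\dots,1$, decode $U_{k_s}[1]$ if $w_s=1$, and then $U_s[2]$ if $s>1$.

The term of (4) in round $s$ is the conditional information between $X_{k_s}[1]$ and $\sum_{i\le s}X_i[2]$. Let $P$ be $X[2]\to Y$ and let $P'$ be $X[2]\to(Y,X[1])$. This term equals
$$g_s=I(B_s\boxplus P')-I(B_s\boxplus P),$$
where $B_s$ is the $\boxplus$-product of $k_{s-1}$ copies of $P$ and $s-1-k_{s-1}$ copies of $P'$. By (F1) and (F2),
$$c_1\big(\mu_1(P')-\mu_1(P)\big)\mu_1(B_s)\le g_s\le\mu_1(B_s).$$
Since $0<\mu_1(P)<\mu_1(P')<1$, this proves (7).

*Thickness.* Fix $w$, and put $\tau_s=\sum_{i\ge s}w_ig_i$ and $\rho_s=\max(\tau_s,g_s)$. Replacing $w_s^L$ by $00\cdots0$ or by $10\cdots0$ moves $t(w)$ by $\tau_s$ or by $|\tau_s-g_s|$. One of these distances lies in $[\rho_s/2,\rho_s]$. By (7), $\rho_1\ge\Delta$, $\rho_L\le\lambda^{L-1}$ and $\rho_s\le(1+1/c)\rho_{s+1}$. Given $r\in[\lambda^{L-1},\Delta]$, use the first $s$ with $\rho_s\le r$. This shows that $\{t(w)\}$ is thick on that interval, with a constant independent of $L$. The set contains $0$, so the MAC is tunable. ∎

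## V. Decoding Orders for the Remaining Channels

In this section $0<\Delta<1$, and either $\alpha_1=\alpha_2=0$ (*type A*) or $\beta_1=\beta_2=1$ (*type B*). The noisy modulo-two adder has type A, and the integer adder has type B. For these channels the increments $g_s$ above vanish after one use, and a different construction is needed.

### A. Reduction to a Single User

In type A, both inputs are uniform given $Y$. Hence $W(y|x_1,x_2)=V(y|x_1+x_2)$ for some channel $V$. Put $U_x=U_x[1]+U_x[2]$.

In type B, each input determines the other given $Y$. Hence $X[1]+X[2]$ is a function of $Y$. Let $V$ be the channel $X[1]\to Y$, and put $U_x=U_x[1]$.

In both types $0<I(V)<1$. Order the indices $x$ arbitrarily, and decode $U_x[1]$ and $U_x[2]$ consecutively. In type A the first of these two bits has zero mutual information. In type B the second has zero conditional entropy. The transfer is therefore the sum of the terms
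$$I(U_x;Y_1^L,U_{\rm earlier})\ \ \text{(type A)},\qquad H(U_x\mid Y_1^L,U_{\rm earlier})\ \ \text{(type B)} \tag{8}$$
over the indices at which user 2 goes first. This set of indices can be chosen freely.

Adding independent known uniform bits to the channel inputs does not change (8). We may thus assume that $V$ is symmetric, so that known bits can be subtracted from its inputs. Define
$$h(d)=\mu_1(V)^d\ \ \text{(type A)},\qquad h(d)=1-I(V^d)\ \ \text{(type B)}.$$

**Lemma 5.** There are $0<\kappa\le\kappa'<1$ with $\kappa h(d)\le h(d+1)\le\kappa'h(d)$ for all $d\ge0$.

### B. Chains and Paths

We will adjust one term (8) at many scales by attaching a chain of observations to it.

**Lemma 6.** Let $Z,A_0$ be bits and let $B$ be side information, with any joint law. Let $A_1,\dots,A_K$ be uniform bits, independent of these and of each other. For $w\in\{0,1\}^K$, let $O_w$ consist of one observation $V(A_{i-1}+A_i)$ and $1+w_i$ observations $V(A_i)$, for each $1\le i\le K$. Then the set of values $I(Z;O_w\mid B)$ is $c$-thick on
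$$\big[\lambda^KI(Z;A_0\mid B),\ I(Z;V(A_0)\mid B)\big],$$
where $c,\lambda$ depend only on $V$.

Next we find room for such chains in the cube. A *drawing* of a graph places its vertices at distinct points of equal weight. Each edge $uv$ is placed at $u\wedge v$, which must have weight one less and lie below no other vertex. We identify a drawing with its set of vertex and edge points. Drawings $F_1,\dots,F_M$ form a *stack* if no point of $F_t$ is above or equal to a point of $F_s$ when $t>s$.

**Lemma 7.** There is an absolute constant $c_0>0$ such that, for all large $n$, the cube $\{0,1\}^n$ contains a stack of paths $F_1,\dots,F_M$ with $K_1,\dots,K_M$ vertices, where
$$M\le n^{2/3},\qquad K_s\ge2^n/n,\qquad \sum_sK_s\ge c_02^n .$$
Each $F_s$ has an end vertex $o_s$ of weight between $0.4n$ and $0.6n$. The first $M$ coordinates and the last coordinate of each $o_s$ can be prescribed arbitrarily.

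Lemmas 5–7 are proved in the Appendix.

### C. The Decoding Order

We use a base of length $2^{n+3}$, indexed by $\{0,1\}^3\times\{0,1\}^n$. The first component of an index is its *slice*. For $s\le M$, put $a_s=e_s$ in type A and $a_s=\mathbf 1-e_s$ in type B. Let $Z_s=U_{011,a_s}$.

Take the stack of Lemma 7, where $o_s$ agrees with $a_s$ in the first $M$ coordinates and has last coordinate $1$. Define
$$\mathcal U_s=\uparrow\!(F_1\cup\dots\cup F_s),\qquad \mathcal U_s^-=\mathcal U_s\setminus F_s,\qquad \mathcal N_s=\uparrow\!\{o_1,\dots,o_s\}.$$
The paths form a stack, and $F_s$ lies in two consecutive layers. Hence $\mathcal U_s^-$ is an up-set that contains $\mathcal U_{s-1}$ and $\mathcal N_s\setminus\{o_s\}$.

Let $d_1,\dots,d_M\le2^{n-2}$ be positive multiples of $2^{M-1}$, nonincreasing in type A and nondecreasing in type B. Order $\{0,1\}^{n-M}$ numerically, with the last coordinate most significant. Let $\mathcal B_s$ be the product of $\{0,1\}^M$ with the first (type A) or last (type B) $d_s/2^{M-1}$ points in this order. Put
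$$D_s=\mathcal B_s\,\cup\downarrow\!\{o_s,\dots,o_M\}\ \ \text{(type A)},\qquad D_s=\mathcal B_s\cup\mathcal N_M\ \ \text{(type B)}.$$
In type A, the last coordinate vanishes on $\mathcal B_s$, so $D_s$ is a down-set with $D_s\cap\mathcal N_s=\{o_s\}$. In type B, $D_s$ is an up-set.

The order has $M$ stages. Let $v_1=o_s,v_2,\dots,v_{K_s}$ be the vertices of $F_s$ in order, and choose a word $w\in\{0,1\}^{K_s}$ for stage $s$. The stage decodes $Z_s$ at the moment when exactly the following indices have been decoded.

| Slice | Decoded points |
|---|---|
| $111$, $101$ | all |
| $110$ | $\mathcal U_s\setminus\{v_1,\dots,v_{K_s}\}$ |
| $100$ | $\mathcal U_s^-\cup\{v_i:w_i=1\}$ |
| $010$ | $\mathcal N_s$ |
| $011$, type A | $(\{0,1\}^n\setminus D_s)\cup\{a_1,\dots,a_{s-1}\}$ |
| $011$, type B | $D_s\setminus\{a_s,\dots,a_M\}$ |
| $001$, $000$ | none |

For any choice of words, this set together with $(011,a_s)$ is contained in the set for stage $s+1$. So the order exists. The term (8) of $Z_s$ depends only on the word of stage $s$. Let $\mathcal E_s$ be the set of its values. Then the sum of any subfamily of $\mathcal E_1,\dots,\mathcal E_M$ lies in $\mathcal T_{2^{n+3}}$.

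The same construction can be run with $M=1$, using only $F_1$. Put $q=\lceil2^{0.7n}\rceil$.

**Lemma 8.** For large $n$, the set $\mathcal E_s$ lies in $[0,\Lambda_s]$ and is $c$-thick on $[\lambda^{K_s}\Lambda_s,\,h(d_s')]$, for some $d_s'$ and $\Lambda_s$ with
$$d_s\le d_s'\le d_s+q,\qquad \Lambda_s\le C4^nh(d_s).$$
If $M=1$, then $\Lambda_1\le h(d_1')$, and $d_1'$ increases by at most one when $d_1$ increases by one.

*Proof.* Put $A_i=U_{110,v_i}$, $\xi_z=\sum_{z'\ge z}U_{011,z'}$ and $A_0=\xi_{o_s}$. The decoded indices, the slice $011$ and the indices $(110,v_i)$ together form an up-set. Outputs outside it may be discarded. By (3), after known bits are subtracted, the nonzero channel inputs inside it are as follows:

- $A_i$ at $(110,v_i)$, and again at $(100,v_i)$ if $w_i=1$;
- $A_i+A_{i+1}$ at $(110,v_i\wedge v_{i+1})$, and $A_0+A_1$ at $(010,o_s)$;
- $\xi_z$ at $(011,z)$, and again at $(010,z)$ for $z\in\mathcal N_s\setminus\{o_s\}$.

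The first two groups give $O_w$ of Lemma 6. Let $B$ consist of the outputs of the third group and the decoded bits of slice $011$. The term (8) is then
$$I(Z_s;B)+I(Z_s;O_w\mid B)\ \ \text{(type A)},\qquad H(Z_s\mid B)-I(Z_s;O_w\mid B)\ \ \text{(type B)}.$$
Set $\Lambda_s=I(Z_s;A_0,B)$ in type A and $\Lambda_s=H(Z_s\mid B)$ in type B. This bounds both the term and $I(Z_s;A_0\mid B)$. We prove the stated bounds on $\Lambda_s$, together with
$$I(Z_s;V(A_0)\mid B)\ge c\,h(d_s'). \tag{9}$$
Lemma 6 then gives thickness on $[\lambda^{K_s}\Lambda_s,c\,h(d_s')]$. This interval is nonempty for large $n$, because $K_s\ge2^n/n$, so it can be extended to $h(d_s')$.

*Type A.* The bits $\xi_z$ outside $D_s$ are known, and those in $D_s$ are independent and uniform. Up to known bits, $Z_t$ is the sum of the $\xi_z$ with $z\in D_s$ and $z_t=1$. The bit $A_0$ occurs only in $Z_s$. Write $Z_s=A_0+\Sigma$, and let $d_s'$ be the number of summands of $\Sigma$. Exactly $d_s$ of them come from $\mathcal B_s$, and at most $M2^{0.6n}\le q$ come from elsewhere.

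Let $P$ be the channel from $\Sigma$ to $Z_1^{s-1}$ and the observations of $\xi_z$ for $z\in D_s\setminus\{o_s\}$. Discarding $Z_1^{s-1}$ shows that $\mu_1(P)\ge h(d_s')$, with equality if $M=1$. The left side of (9) equals $I(P\boxplus V^2)-I(P\boxplus V)$, so (9) follows from (F1) and (F2).

We have $\Lambda_s=I(P)$, which is at most $h(d_1')$ if $M=1$. In general, every nonzero linear combination of $Z_1,\dots,Z_{s-1},\Sigma$ contains exactly $d_s$ bits from $\mathcal B_s$. This vector is therefore uniform. Given the observations, each nontrivial Fourier coefficient of its law has mean square at most $h(d_s)$. Relative entropy is at most $\log_2(1+\chi^2)$, so Parseval's identity and Jensen's inequality give $\Lambda_s\le\log_2(1+2^Mh(d_s))$.

*Type B.* Up to known bits, $A_0=Z_s$ and $\xi_z=\sum_{t\ge s}(1-z_t)Z_t$ for $z\in D_s$. Outputs with $z\notin D_s$ may be discarded. Let $d_s'$ count the remaining observations in $B$ whose input involves $Z_s$. The set $\mathcal B_s$ in slice $011$ supplies $d_s$ of them, and there are at most $2|\mathcal N_M|\le q$ others. Since $V(Z_s)$ is independent of everything else given $Z_s$,
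$$I(Z_s;V(Z_s)\mid B)\ge I(Z_s;V(Z_s)\mid B,Z_{s+1}^M)=h(d_s')-h(d_s'+1).$$
Lemma 5 gives (9). If $M=1$, then $\Lambda_1=h(d_1')$.

In general, two values of $Z_s^M$ give different inputs at exactly $d_s$ points of $\mathcal B_s$. From these outputs, a fixed wrong value is at least as likely as the true one with probability at most twice the error probability of $V^{d_s}$. This is at most $h(d_s)$. Thus $Z_s$ can be estimated with error probability at most $2^Mh(d_s)$. Fano's inequality and $h(d_s)\ge\kappa^{d_s}$ give $\Lambda_s\le Cd_s2^Mh(d_s)\le C4^nh(d_s)$.

Finally, if $M=1$, increasing $d_1$ by one adds two points to $\mathcal B_1$, and only one of them can be counted in $d_1'$. ∎

### D. Combining the Stages

**Lemma 9.** Channels of types A and B are tunable.

*Proof.* We first construct, for every large $d$, a set $\mathcal F_d\subseteq[0,2h(d)]$ that is $c$-thick on $[h(2d),h(d)]$. It will be a sum of sets of transfers from bases of total length at most $C_1d$.

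Choose $\eta>0$ with $\lambda\le\kappa^{2\eta}$, where $\lambda$ is as in Lemma 8. Let $n$ be least with $2^n\ge d\max(8,1/(\eta c_0))$.

Use one base with $M=1$. By Lemma 8, its parameter can be chosen so that $d_1'=d$. Call its set of values $\mathcal E_0$ and its path length $K_0$, and put $d_0=d_0'=d$ and $\Lambda_0=h(d)$.

Use a second base with all $M$ stages. In type A, renumber these stages backward. For $1\le s\le M+1$, let $d_s$ be
$$d+\eta(K_0+\dots+K_{s-1})$$
rounded up to a multiple of $2^{M-1}$. Then $d_{M+1}>2d$. Let $s^*$ be the last index with $d_{s^*}\le2d$. Run stages $1,\dots,s^*$ with these parameters. Give the other stages the parameter $2^{n-2}$, and omit their terms from the transfer. Put $\mathcal F_d=\mathcal E_0+\dots+\mathcal E_{s^*}$.

We have $d_{s+1}-d_s\le\eta K_s+2^M$, while $n$, $2^M$ and $q$ are $o(K_s)$. Hence, for $0\le s\le s^*$ and large $d$,
$$\lambda^{K_s}\Lambda_s\le C4^n\kappa^{2\eta K_s}h(d_s)\le h(d_{s+1}+q).$$
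So consecutive intervals of Lemma 8 overlap, and the last one reaches $h(2d)$. Moreover,
$$\max\mathcal F_d\le h(d)+MC4^n(\kappa')^{\eta K_0}h(d)\le2h(d).$$

Now let $\rho\le1$ be given. Let $d$ be the least integer above a fixed large constant with $4h(d)\le\rho$. By Lemma 5, $h(d)\ge c\rho$. If $\rho\ge2^{-\gamma L}$ with $\gamma$ small and $L$ large, then $2C_1d\le L$. Let $k$ be largest with $2^{k+1}C_1d\le L$. By (6),
$$\mathcal F_d+\mathcal F_{2d}+\dots+\mathcal F_{2^kd}\subseteq\mathcal T_L .$$
This set lies in $[0,4h(d)]$ and is $c$-thick on $[h(2^{k+1}d),h(d)]$. Since $2^{k+1}d>L/(2C_1)$, the lower endpoint is at most $2^{-\gamma L}$ when $\gamma$ is small. ∎

## VI. The Covering Radius of the Dominant Face

**Theorem 10.** Let $W$ be a binary-input $m$-user MAC with a finite output alphabet.

1. If $\mathcal D(W)$ is a point, then $r_L(W)=0$.
2. If $W$ is rigid, then $c/L\le r_L(W)\le C/L$ for all $L$.
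3. Otherwise, $2^{-CL}\le r_L(W)\le2^{-cL}$ for all large $L$.

*Proof.* Part 1 follows from Lemma 1, and the upper bound in part 2 is (1).

*Lower bounds.* Choose a minor $(\mathcal J,a,b)$ with $\Delta>0$, and choose it to satisfy (2) if $W$ is rigid. By Lemma 2, it has no transfer in $(0,g)$, where $g=c$ in part 2 and $g=c^L$ in part 3. We may assume $g\le\Delta$.

Let $\sigma$ list $\mathcal J$, then $a$ and $b$, and then the set $\mathcal K$ of remaining users. The point
$$\mathbf Q=\mathbf v_\sigma+\frac g{2L}(e_a-e_b)$$
lies in $\mathcal D(W)$. Suppose that $\|\mathbf R^{(\pi)}-\mathbf Q\|_2\le\delta$. We modify $\pi$ twice, each time preserving the relative order among the moved bits and among the other bits.

First move the bits of $\mathcal K$ to the end. No rate outside $\mathcal K$ increases, and the sum of these rates becomes $\sum_{j\notin\mathcal K}Q_j$. So $R_a$ falls by at most $m\delta$.

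Next move the bits of $\mathcal J$ to the front. The total rate of $\mathcal J$ falls to $\sum_{j\in\mathcal J}Q_j$, hence by at most $m\delta$. This loss is shared between $a$ and $b$, and neither of their rates decreases. So $R_a$ rises by at most $m\delta$.

In the final order, $R_a=v_{\sigma,a}+t/L$ for a transfer $t$ of the minor. Therefore $(m+1)\delta\ge g/(2L)$.

*Upper bound in part 3.* Consider a minor with $\Delta>0$. If Lemma 4 does not apply, then for each $j$ we have $\alpha_j=0$ or $\beta_j=1$. Each of the conditions $\Delta=1$, $(\alpha_1,\beta_2)=(0,1)$ and $(\alpha_2,\beta_1)=(0,1)$ would make $W$ rigid. The minor therefore has type A or B. By Lemmas 4 and 9, every minor with $\Delta>0$ is tunable.

Let $\mathbf Q\in\mathcal D(W)$. By Carathéodory's theorem, $\mathbf Q=\sum_{i=0}^{m-1}p_i\mathbf v_i$ is a convex combination of vertices, and we may assume $p_0\ge1/m$. Put $k_i=\lfloor Lp_i\rfloor$ for $i\ge1$, and $k_0=L-\sum_{i\ge1}k_i\ge L/m$. Then
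$$L\mathbf Q=\sum_ik_i\mathbf v_i+\sum_{i\ge1}(Lp_i-k_i)(\mathbf v_i-\mathbf v_0).$$
Each $\mathbf v_i-\mathbf v_0$ is a nonnegative combination of the edge directions at $\mathbf v_0$. The last sum therefore equals $\sum_ft_f(e_{a_f}-e_{b_f})$, where $f$ runs over the at most $m^2$ edges at $\mathbf v_0$. Here $0\le t_f\le A$, with $A$ depending only on $W$.

For each $f$, choose $\sigma$ with $\mathbf v_\sigma=\mathbf v_0$ in which $a_f$ immediately precedes $b_f$, and exchanging them gives the edge $f$. Let $L'$ be the largest power of two not exceeding $L/m^3$. On a base of length $L'$, decode whole users in the order $\sigma$, except that $a_f$ and $b_f$ are interleaved. This gives
$$L'\mathbf v_0+t(e_{a_f}-e_{b_f})\in\mathcal S_{L'}$$
for every transfer $t$ of the corresponding minor. By Lemma 3, we can make $|t-t_f|\le2^{-\gamma'L'}$.

These bases use at most $m^2L'\le k_0$ positions. Use bases of length one for the remaining copies of $\mathbf v_0$ and for the $k_i$ copies of each other $\mathbf v_i$. Lemma 1 combines them into one order with $\|L\mathbf R^{(\pi)}-L\mathbf Q\|_2\le\sqrt2\,m^22^{-\gamma'L'}$. ∎

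**Corollary 11.** Let $W$ be non-rigid, $\mathbf Q\in\mathcal D(W)$, $0<\varepsilon<1/2$ and $\beta<1/2$. There is a polarization base of length $O(\log(1/\varepsilon))$ whose polar codes approach a point within $\varepsilon$ of $\mathbf Q$. They have error probability at most $2^{-N^\beta}$ and decoding complexity $O(N(\log N+\varepsilon^{-C}))$.

*Proof.* Combine Theorem 10 with the coding result quoted in Section II-C. ∎

**Remark.** Lemmas 1, 3 and 4, and the last part of the proof of Theorem 10, do not require a finite output alphabet. Every minor of the binary-input Gaussian MAC considered in [7] has $0<\alpha_1<\beta_1<1$. Hence $r_L\le2^{-cL}$ for that channel as well, for all large $L$ and any fixed number of users.

## VII. Related Works and Comparisons

### A. Earlier Approximation Arguments

The arguments of [4], [6], [7], and the quantum version in [19], use the fact that one elementary change of the order moves a rate by at most $1/L$. They consequently give errors of order $1/L$. The bound (1) of [7] is the closest earlier result. For accuracy $\varepsilon$, it calls for $L=\Theta(1/\varepsilon)$, and the overhead $2^{mL}$ is then exponential in $1/\varepsilon$. Theorem 10 shows that this length is needed precisely for rigid channels. The extremal channels of [3] have corner points in $\{0,1\}^m$, so they are rigid unless their face is a point.

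Rate splitting [18] also reaches the whole face, but it modifies the encoders according to the target. Here every user keeps the same polar transformation.

### B. Monotone Orders

The orders in [4]–[6], [8] are *monotone*: each user's bits appear in their natural order. The additional freedom allowed in [7] is necessary for Theorem 10.

To see this, consider the two-user integer adder. Monotone transfers are subset sums of the erasure probabilities $z_1,\dots,z_L$ of the bit-channels of the erasure channel with parameter $1/2$. If row $i$ of $G^{\otimes l}$ has weight $k$, then $z_i\ge2^{-k}$. At most $L^{h_2(0.2)}\le L^{0.73}$ rows have weight above $L^{0.8}$. For large $L$, some interval $[x,2Lx)$ inside $[2^{-2L^{0.8}},2^{-L^{0.8}})$ therefore contains no $z_i$. No subset sum lies in $(Lx,2Lx)$. Monotone orders thus have covering radius at least $2^{-2L^{0.8}-1}$, whereas general orders give $2^{-\Theta(L)}$.

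### C. Sources of the Tools

The principle behind Lemma 3 is due to Cabrelli, Hare and Molter [12] and Astels [13]. Its scale-by-scale proof is close to that of Feng and Wu [14]. The moment expansion (F1) comes from information combining [9], [10]. Joining copies of a path along a Gray code, as in Lemma 7, is a device from the snake-in-the-box problem [15], [16]. We adapt it to paths that stay in two layers and can be decoded one after another.

## VIII. Concluding Remarks

The single-letter condition (2) decides whether the resolution of MAC polarization bases is of order $1/L$ or exponentially small. The constants in the two exponents of Theorem 10 do not match, and we do not know whether $L^{-1}\log r_L(W)$ converges. The theorem concerns the length of the base. The block length needed to polarize on top of it is a separate question.

## Appendix

### Proof of Lemma 2

At a given time, let $A$ and $B$ be the decoded bits of users 1 and 2. Put $J=I(X_1^L[1];B\mid Y_1^L,A)$. By the chain rule, the later terms of (4) sum to at least $J$, so $t\ge J$. If $t>0$, then $J>0$ just before a positive term of (4). It suffices to bound a positive $J$ from below.

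Let $b(y,x)=\mathbb E[(-1)^{X[2]}\mid Y=y,X[1]=x]$. Since $J>0$, there are an output word $y$ and two input words $x,x'$ of user 1 that are compatible with $y$, have the same value of $A$, and give different laws to $B$. Some parity of $B$ distinguishes these laws. So, for a set $\Gamma$ of positions,
$$\prod_{i\in\Gamma}b(y_i,x_i)\ne\prod_{i\in\Gamma}b(y_i,x_i').$$

Suppose $|b(y^*,0)|=|b(y^*,1)|$ for every output $y^*$ compatible with both inputs. Then the two products are opposite and nonzero, and they differ by at least $c^L$.

Otherwise, choose such an output and an input $x^*$ with $|b(y^*,x^*)|>|b(y^*,x^*+1)|$. Wherever $x_i\ne x_i'$, replace $(y_i,x_i,x_i')$ by $(y^*,x^*,x^*+1)$. This preserves $x+x'$, so the two words still agree on $A$. At least one position of $\Gamma$ is replaced, and the common factors are nonzero. The new products again differ by at least $c^L$.

In either case, $(x,y)$ and $(x',y)$ have probability at least $c^L$. Pinsker's inequality gives $J\ge c^L$, with a smaller $c$.

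Now suppose $\alpha_1=0$ and $\beta_2=1$. Then $X[1]$ is independent of $Y$, and $X[2]=f(Y)X[1]+f'(Y)$ for binary functions $f,f'$ with $\Pr(f(Y)=1)=\Delta$. Given $Y_1^L$ and $A$, the word $X_1^L[1]$ is uniform on a coset of a fixed subspace, and $B$ is an affine function of it. Thus $J$ is the expected rank of a linear map that depends linearly on $(f(Y_i))_{i\le L}$.

If $\Delta=1$, this rank is constant and $J\ge1$. If $\Delta<1$, the map vanishes only when $(f(Y_i))_i$ lies in a proper subspace. Hence $J\ge\min(\Delta,1-\Delta)$. ∎

### Proof of Lemma 5

Type A is immediate. In type B, (F3) gives $h(d+1)\ge\epsilon(V)h(d)$.

The Mellin transform $\int_0^\infty\ln(1+x)x^{-s-1}dx=\pi/(s\sin\pi s)$, inverted on $\operatorname{Re}s=1/2$, gives
$$\ln(1+x)=\int_{\mathbb R}\frac{x^{1/2+i\omega}}{(1+2i\omega)\cosh\pi\omega}\,d\omega .$$
By symmetry, $h(d)=\mathbb E\log_2\big(1+\prod_{j\le d}V(Y_j|1)/V(Y_j|0)\big)$ under input $0$. Let $a(\omega)=\sum_yV(y|0)^{1/2-i\omega}V(y|1)^{1/2+i\omega}$. It is real by symmetry, and $|a|\le\zeta=\zeta(V)<1$. Therefore
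$$h(d)=\frac1{\ln2}\int_{\mathbb R}\frac{a(\omega)^d}{(1+4\omega^2)\cosh\pi\omega}\,d\omega .$$
For even $d$, this gives $h(d+1)\le\zeta h(d)$. Hence $h(d+2)\le\zeta h(d)$ for all $d$. The decrements $h(d)-h(d+1)$ are nonincreasing, because the observations are independent given the input. So $h(d)-h(d+1)\ge(1-\zeta)h(d)/2$. ∎

### Proof of Lemma 6

Fix $w$, and let $\delta_i$ be the absolute change in $I(Z;O_w\mid B)$ when $w_i$ is flipped. We show that
$$\delta_1\ge c\,I(Z;V(A_0)\mid B),\qquad\delta_{i+1}\ge c\,\delta_i,\qquad\delta_K\le\lambda^KI(Z;A_0\mid B). \tag{10}$$
The lemma then follows by flipping the first $w_i$ with $\delta_i\le r$.

Let $E_i$ consist of $B$, the observations of $A_1,\dots,A_{i-1}$, and those of $A_{j-1}+A_j$ for $j\le i$. The remaining observations form a symmetric channel $P_i$ with input $A_i$, and $P_i\preceq V^3$. Let $b$ and $b'$ be the biases of $A_i$ given $E_i$ and given $(Z,E_i)$. Every symmetric channel $P$ is a mixture of binary symmetric channels, so (F1) gives
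$$I(Z;P(A_i)\mid E_i)=\sum_k\nu_k\mu_k(P),\qquad\nu_k=c_k\big(\mathbb E\,b'^{\,2k}-\mathbb E\,b^{2k}\big).$$
Both $x^{2k}$ and $c_1x^2-c_kx^{2k}$ are convex on $[-1,1]$. Hence $0\le\nu_k\le\nu_1$.

Put $\Xi_i=\sum_k\nu_k\mu_k(V^3)$. Then $I(Z;V(A_0)\mid B)\le\Xi_0$, and $\delta_i\le\Xi_i$ for $i\ge1$. Also, $\delta_{i+1}=\sum_k\nu_k\eta_k$, where $\eta_k\ge0$ is the increase of $\mu_k(P_i)$ when $w_{i+1}$ changes from $0$ to $1$. The first two parts of (10) follow once we prove $\delta_{i+1}\ge c\,\Xi_i$. Discard outputs of $V$ that never occur, and consider two cases.

*All transition probabilities of $V$ are positive.* Then $\mu_k(V^3)$ decays geometrically, so $\Xi_i\le C\nu_1$. Take $A_i$ uniform and $w_{i+1}=0$. Given the output of $P_i$, the law of $(A_i,A_{i+1})$ is proportional to
$$f(A_i)\,f'(A_{i+1})\,V(y\mid A_i+A_{i+1}).$$
The ratios $f(0)/f(1)$ and $f'(0)/f'(1)$ are bounded above and below in terms of $V$. With probability bounded below, $V(y|0)\ne V(y|1)$, and then the conditional covariance of the two bits is bounded away from zero. One more observation of $A_{i+1}$ therefore changes the bias of $A_i$ by at least a constant in mean square. By (F2), $\eta_1\ge c$.

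*Some transition probability of $V$ is zero.* Then $V$ reveals its input with some probability $p>0$. Condition on $A_i+A_{i+1}$ being revealed. For $w_{i+1}=0$, the channel $P_i$ becomes a degraded version of $V^4$. The additional observation then reveals $A_i$ with probability $p$. Hence $\eta_k\ge p^2(1-\mu_1(V^4))>0$ for every $k$, while $\Xi_i\le\sum_k\nu_k$.

For the last part of (10), note that $(A_{i+1},V(A_i+A_{i+1}))$ is equivalent to one observation $V(A_i)$. Conditioning on observations of $A_i$ cannot increase the information between $Z$ and $A_i$. Thus (F3) gives
$$I(Z;A_{i+1}\mid E_{i+1})\le(1-\epsilon(V))\,I(Z;A_i\mid E_i).$$
Finally, $\delta_K\le I(Z;A_K\mid E_K)$. ∎

### Proof of Lemma 7

A *comb* is a path, called the spine, with extra leaves, called teeth, attached to distinct spine vertices.

*Product step.* Suppose a stack has at most $M$ combs and $\tau$ teeth in total. After adding $r\ge1$ coordinates, we construct a stack with at most $(r+1)M$ combs and at least $(\tau-20rM)2^r$ teeth.

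Put $u=4r+1$, and discard combs with at most $4u$ teeth. In a remaining comb $F$ with $k$ teeth, reserve the first $2u$ and the last $2u$ teeth. At each end, divide them into an even group and an odd group of size $u$.

For each $0\le j\le r$, list the words of length $r$ and weight $j$ as $z_1,z_2,\dots$, so that consecutive words differ by exchanging a zero and a one. Such a list exists [17], and by permuting coordinates it can start at any word. Put $y_i=z_i\wedge z_{i+1}$.

Assign to each $y_i$ a reserved tooth $p_i$ from a group of the parity of $j$, alternating between the two ends. We require $p_i\ne p_{i'}$ whenever $i'\ne i$ and $y_i$ lies below $z_{i'}$ or $z_{i'+1}$. Each $i$ generates at most $2r$ such constraints. Every subgraph of the constraint graph therefore has average degree at most $4r$, so $u$ colors suffice.

In the copy $F\times\{z_i\}$, keep the unreserved teeth and the path from $p_{i-1}$ to $p_i$. In the first and last copies, replace an undefined tooth by the unused end of the spine. Join $(p_i,z_i)$ to $(p_i,z_{i+1})$ by the edge $(p_i,y_i)$.

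The result is a comb with $(k-4u)\binom rj$ teeth. It is a drawing: an old edge lies only below its two endpoints in the same copy, and the coloring gives the same property for new edges.

Order the new combs first by the position of $F$, and then by decreasing $j$. The stack property between different $F$ is inherited. For a fixed $F$, comparing weights in the new coordinates leaves only one possible violation: a point of comb $j-1$ above or equal to an edge $(p_i,y_i)$ of comb $j$. Since $p_i$ is maximal in $F$, that point would be $(p_i,y_i)$ itself. But comb $j-1$ uses no reserved teeth of this parity. As $4u\le20r$, the product step is proved.

*Iteration.* Draw one comb with $k_0$ teeth and $2k_0$ vertices at the points $\mathbf 1-e_i$ of $\{0,1\}^{2k_0}$. Apply the product step with $r=2,4,\dots,2^t$. This adds $n_t=2^{t+1}-2$ coordinates and gives at most $M_t=2^{(t+1)^2}$ combs. Their total number $\tau_t$ of teeth satisfies
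$$\tau_t2^{-n_t}\ge k_0-\sum_{i\ge0}20\cdot2^{i+1}M_i2^{-n_i}.$$
The series converges. Fix $k_0$ so that the right side is at least one.

Given a large $n$, take the least $t$ with $2^t\ge\log_2n$. Then $n_t=O(\log n)$, $M_t=n^{o(1)}$ and $\tau_t\ge n^2/4$. Apply one last product step with $r=n-2k_0-n_t$, keeping only the weights with $|j-r/2|\le\sqrt r$. By Chebyshev's inequality, these account for at least three quarters of the words. Since $20rM_t\le\tau_t/2$, we obtain at most $n^{1/2+o(1)}$ combs with at least $\frac38\,2^{n-2k_0}$ teeth in total.

Discard the combs with fewer than $2^n/n$ teeth, which loses $o(2^n)$ teeth. Keep the spines of the others. Each spine has at least as many vertices as its comb has teeth.

Let $o_s$ be the end of the spine in the first copy of the last step. Its weight is $n/2+O(\sqrt n)$. Its last $r$ coordinates form the word $z_1$, which is an arbitrary word of weight $j$. Since $M+1\le\min(j,r-j)$, any $M+1$ of these coordinates can be prescribed. One permutation of the coordinates of the cube moves them to the required positions. ∎
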